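\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\Sk}{\mathsf{Sk}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\title{Medvedev's logic is not canonical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Medvedev's logic of finite problems is not canonical, and that it is not strongly Kripke complete, even for theories in ten variables. The formulas valid in its canonical frame turn out to be exactly the theorems of Skvortsov's logic of infinite problems. We deduce that every axiomatisation of Medvedev's logic has infinitely many non-canonical axioms. The canonical frame is studied through an inverse system of finite simplices.
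\end{abstract}

\section{Introduction}

The \emph{logic of finite problems}, $\ML$, was introduced by Medvedev \cite{Med62} to make precise Kolmogorov's reading of formulas as operations on problems. It is the intermediate logic of the finite simplices: the frames consisting of the non-empty subsets of a finite set, ordered by reverse inclusion. Taking an infinite set instead gives Skvortsov's \emph{logic of infinite problems}, $\Sk$, which is recursively enumerable \cite{Skv79}. Medvedev's logic is not finitely axiomatisable \cite{MSS79}, and Almeida and Knudstorp have recently shown it to be undecidable \cite{AK26}. Since its non-theorems can be enumerated, it follows that $\Sk\subsetneq\ML$.

A logic is \emph{canonical} if it is valid in its canonical frame. A canonical logic is \emph{strongly complete}: every consistent theory, finite or not, can be realised on one of its frames. Our subject is whether $\ML$ has these properties. Fiorentini \cite{Fio01} showed that it lacks a stronger property, called extensive canonicity, but to our knowledge its canonicity and strong completeness have remained open. Undecidability does not settle the matter, since there are canonical modal logics with the finite model property in every degree of unsolvability \cite{GHV03}.

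We will show that $\ML$ has neither property, and determine how much of it survives in its canonical frame.
\begin{enumerate}
\item \emph{The logic of the canonical frame of $\ML$ is exactly $\Sk$.} So Skvortsov's logic is the greatest canonical logic contained in Medvedev's (Theorem~\ref{thm:main}).
\item \emph{Every axiomatisation of $\ML$ has infinitely many non-canonical axioms} (Theorem~\ref{thm:axioms}).
\item \emph{$\ML$ is not strongly complete,} even for theories in ten variables (Theorem~\ref{thm:strong}).
\end{enumerate}
The second result uses the theorem of \cite{AK26}. The other two do not.

Other intermediate logics are known to fail strong completeness, Scott's logic among them \cite{Shi95,GM99}. Our method comes from algebraic logic. Hodkinson and Venema \cite{HV05} proved that the representable relation algebras cannot be axiomatised with only finitely many non-canonical axioms, and Bulian and Hodkinson \cite{BH13} did the same for cylindric and polyadic algebras. Their idea is to take an inverse system of finite graphs whose limit has a colouring that none of the finite stages has. The algebras of the finite stages form a direct system. An equation true at every stage holds in the direct limit. If it is canonical, it also holds in the canonical extension, which is the full algebra of the inverse limit. So a canonical equation true at every stage cannot forbid the colouring.

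Here is how we adapt this. Graphs are replaced by simplices, and colourings by valuations. The finite simplices form an inverse system whose limit is the frame $\K$ of non-empty closed subsets of Cantor space, so every canonical theorem of $\ML$ is valid in $\K$. In \cite{HV05,BH13}, random graphs are needed to keep the finite stages uncolourable. We get that for free, and the work lies in colouring the limit. We show that \emph{every} refutation on the infinite simplex can be copied to $\K$, by distributing the elements of a saturated boolean algebra over a tree of closed sets. We then give a formula saying, roughly, that a certain order has a greatest element. It holds in finite simplices and fails in the infinite one, and a theory in ten variables is enough to force its failure on a frame.

\paragraph{Layout of paper}
Section~\ref{sec:prelim} recalls the logics and the duality that we use. Section~\ref{sec:transfer} gives a way of moving valuations between frames. In Section~\ref{sec:inverse} we build the inverse system and colour its limit, and in Section~\ref{sec:formula} we study the separating formula. The three results are proved in Section~\ref{sec:apps}. Some questions are collected in Section~\ref{sec:end}.

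\paragraph{Notation}
We write $\omega$ for the set of natural numbers, $2^n$ and $2^\omega$ for the sets of binary sequences of lengths $n$ and $\omega$, and $x{\restriction}n$ for the first $n$ terms of a sequence $x$. The letter $i$ always ranges over the integers modulo $3$, and $l\equiv i$ means that $l$ has residue $i$. The connectives $\wedge,\vee$ bind more tightly than $\to$.

\section{Logics and frames}\label{sec:prelim}

Standard material on intermediate logics can be found in \cite{CZ97}.

\subsection{Frames and algebras}

Formulas are built from countably many variables using $\wedge,\vee,\to,\bot$. A \emph{logic} is a set of formulas that contains intuitionistic logic $\IPC$ and is closed under modus ponens and substitution. We write $L+\Sigma$ for the least logic containing $L\cup\Sigma$.

A \emph{frame} is a poset $(W,\sqsubseteq)$. If $w\sqsubseteq v$, we call $v$ a \emph{successor} of $w$. A \emph{valuation} assigns an up-set to each variable, and forcing $w\Vdash\theta$ is defined as usual. We say that $w$ \emph{refutes} $\theta$ if $w\nVdash\theta$. Whatever is forced at a point is forced at its successors. A formula valid in a frame is valid in each up-set of the frame, that is, in each \emph{generated subframe.}

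The up-sets of $W$ form a Heyting algebra $\Up W$. For a Heyting algebra $H$, we write $H_+$ for the frame of prime filters of $H$, ordered by inclusion. We use three standard facts.
\begin{enumerate}
\item[(D1)] If $f:W\to V$ is a surjective p-morphism, then $U\mapsto f^{-1}[U]$ embeds $\Up V$ into $\Up W$.
\item[(D2)] If $W$ is finite, then $w\mapsto\{U\mid w\in U\}$ is an isomorphism from $W$ onto $(\Up W)_+$.
\item[(D3)] If $H'$ is a homomorphic image of $H$, then $H'_+$ is isomorphic to a generated subframe of $H_+$.
\end{enumerate}

\subsection{Canonicity and strong completeness}

\begin{definition}
Let $L$ be a logic.
\begin{enumerate}
\item The \emph{canonical frame} $\F_L$ is the frame of prime filters of the Lindenbaum algebra of $L$. We call $L$ \emph{canonical} if it is valid in $\F_L$. A formula $\theta$ is \emph{canonical} if $\IPC+\theta$ is.
\item We write $\Gamma\vdash_L\delta$ if $\bigwedge\Gamma_0\to\delta\in L$ for some finite $\Gamma_0\subseteq\Gamma$. We call $L$ \emph{strongly complete} if, whenever $\Gamma\nvdash_L\delta$, some point of some model on a frame validating $L$ forces $\Gamma$ and refutes $\delta$.
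\end{enumerate}
\end{definition}
Some authors require these properties for arbitrarily large sets of variables. This only strengthens them, so our negative results hold in that sense too.

\begin{lemma}\label{lem:gen}
If $H$ is a countable Heyting algebra validating $L$, then $H_+$ is isomorphic to a generated subframe of $\F_L$. In particular, so is $\F_{L'}$ for any logic $L'\supseteq L$.
\end{lemma}

\begin{proof}
The Lindenbaum algebra is free on countably many generators, so it maps onto $H$. Apply (D3).
\end{proof}

The next result is the intuitionistic form of the Fine--van Benthem theorem: see \cite[\S10.2]{CZ97}. It holds for any number of variables.

\begin{theorem}\label{thm:fine}
The logic of a first-order definable class of frames is canonical.
\end{theorem}

\subsection{The logics of Medvedev and Skvortsov}

\begin{definition}
For a non-trivial boolean algebra $\A$, let $M(\A)$ be the frame of non-zero elements of $\A$, with $b\sqsubseteq b'$ iff $b\geq b'$. For a non-empty set $X$, the \emph{simplex} $M(X)$ is $M(\wp(X))$. The logic $\ML$ consists of the formulas valid in $M(X)$ for all finite non-empty $X$, and $\Sk$ consists of those valid in $M(\omega)$.
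\end{definition}

The successors of $S$ in $M(X)$ are its non-empty subsets. If $X$ is finite or countably infinite, then $M(X)$ is isomorphic to a generated subframe of $M(\omega)$. Hence $\Sk\subseteq\ML$. We quote two results about $\ML$.

\begin{theorem}[Medvedev \cite{Med62,Med66}]\label{thm:pos}
A formula without $\bot$ belongs to $\ML$ if and only if it belongs to $\IPC$.
\end{theorem}

\begin{theorem}[Almeida and Knudstorp \cite{AK26}]\label{thm:undec}
$\ML$ is undecidable.
\end{theorem}

\section{Transferring valuations}\label{sec:transfer}

The following lemma lets a point of one frame imitate a directed set of points of another.

\begin{lemma}\label{lem:transfer}
Let $W$ be a frame and $\A$ a non-trivial boolean algebra. Suppose that a set $I(w)\subseteq M(\A)$ is given for each $w\in W$, and that:
\begin{enumerate}
\item[(i)] each $I(w)$ is non-empty and closed under binary joins;
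\item[(ii)] if $w\sqsubseteq v$, then $I(v)\subseteq I(w)$;
\item[(iii)] if $b\in I(w)$ and $0<b'\leq b$, then $b'$ is the greatest element of $I(v)$ for some $v\sqsupseteq w$;
\item[(iv)] $1\in I(w)$ for some $w$.
\end{enumerate}
Then every formula valid in $W$ is valid in $M(\A)$.
\end{lemma}

\begin{proof}
Take a valuation on $M(\A)$. Make a variable true at $w\in W$ iff it is true at every element of $I(w)$. By (ii), this is a valuation on $W$. We show by induction on $\theta$ that
\[
w\Vdash\theta\iff b\Vdash\theta\text{ for all }b\in I(w).\tag{$\star$}
\]
The case of $\bot$ holds because $I(w)\neq\emptyset$, and conjunction is immediate.

Consider $\psi\vee\chi$. The implication from left to right is clear. If $w$ refutes both disjuncts, there are $b_1,b_2\in I(w)$ refuting $\psi,\chi$ respectively. Their join lies in $I(w)$ and has both as successors, so it refutes $\psi\vee\chi$.

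Consider $\psi\to\chi$. Suppose that all elements of $I(w)$ force it, and let $v\sqsupseteq w$ force $\psi$. By (ii) and the inductive hypothesis, all elements of $I(v)$ force both $\psi\to\chi$ and $\psi$. So they force $\chi$, and $v\Vdash\chi$. Conversely, suppose that $b\in I(w)$ refutes $\psi\to\chi$. Choose a non-zero $b'\leq b$ forcing $\psi$ and refuting $\chi$, and take $v$ as in (iii). Every element of $I(v)$ is a successor of $b'$, so $v\Vdash\psi$. As $b'\in I(v)$, we have $v\nVdash\chi$. This proves $(\star)$.

A formula refuted anywhere in $M(\A)$ is refuted at $1$. By (iv) and $(\star)$, it is then refuted in $W$.
\end{proof}

Our first use of the lemma is essentially due to Skvortsov \cite{Skv79}.

\begin{proposition}\label{prop:sk}
$\Sk$ is the logic of the frames $M(\A)$ with $\A$ atomic. Hence it is recursively enumerable and canonical.
\end{proposition}

\begin{proof}
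The algebra $\wp(\omega)$ is atomic. Conversely, let $\theta$ be refuted in $M(\A)$, where $\A$ is atomic. Forcing of $\theta$ is first-order definable in $\A$ expanded by predicates for the variables of $\theta$. So by the L\"owenheim--Skolem theorem, we may take $\A$ to be countable. Regard it as a field of subsets of its set $X$ of atoms. It contains all singletons. For $S\in M(X)$, put $I(S)=\{b\in M(\A)\mid b\subseteq S\}$. The conditions of Lemma~\ref{lem:transfer} hold, with $v=b'$ in (iii). So $\theta$ is not valid in $M(X)$, and $\theta\notin\Sk$.

Up to isomorphism, the frames in question are defined by a single first-order sentence. The last statement therefore follows from the completeness theorem for first-order logic and Theorem~\ref{thm:fine}.
\end{proof}

\section{An inverse system of simplices}\label{sec:inverse}

\subsection{The limit}

For $n<\omega$, define $f_n:M(2^{n+1})\to M(2^n)$ by $f_n(S)=\{x{\restriction}n\mid x\in S\}$. This map is surjective and order-preserving. If $\emptyset\neq T\subseteq f_n(S)$, then it sends $\{x\in S\mid x{\restriction}n\in T\}$ to $T$, so it is a p-morphism. We obtain an inverse system and, by (D1), a direct system of embeddings:
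\[
\begin{array}{ccccccc}
M(2^0)&\twoheadleftarrow&M(2^1)&\twoheadleftarrow&M(2^2)&\twoheadleftarrow&\cdots,\\[3pt]
\Up M(2^0)&\hookrightarrow&\Up M(2^1)&\hookrightarrow&\Up M(2^2)&\hookrightarrow&\cdots.
\end{array}
\]

\begin{definition}
Let $H$ be the limit of the direct system. Let $\K$ be the frame of non-empty closed subsets of Cantor space $2^\omega$, ordered by reverse inclusion.
\end{definition}

The next proposition is an instance of the duality between direct and inverse limits \cite{Gol76} used in \cite{BH13}. Algebras such as $H$, and their description by hyperspaces, also occur in inquisitive logic \cite{BGH19}.

\begin{proposition}\label{prop:limit}
$H$ is countable, it validates $\ML$, and $H_+\cong\K$.
\end{proposition}

\begin{proof}
Regard $H$ as the union of the chain of finite algebras $H_n=\Up M(2^n)$. It is countable. Any finitely many elements lie in some $H_n$, which validates $\ML$. So $H$ validates $\ML$.

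A prime filter of $H$ amounts to a sequence of prime filters of the $H_n$, each the restriction of the next. Under (D2), restriction from $H_{n+1}$ to $H_n$ corresponds to $f_n$. So $H_+$ is isomorphic to the frame of sequences $(S_n)_{n<\omega}$ with $S_n\in M(2^n)$ and $f_n(S_{n+1})=S_n$, ordered coordinatewise. Such a sequence lists the levels of a non-empty binary tree without leaves. Sending the tree to its set of infinite branches gives an isomorphism onto $\K$.
\end{proof}

\subsection{Colouring the limit}

The valuations on $\K$ that come from $H$ make every theorem of $\ML$ true. Arbitrary valuations can do much more.

\begin{theorem}\label{thm:colour}
Every formula valid in $\K$ belongs to $\Sk$.
\end{theorem}

\begin{proof}
Let $\A$ be an ultrapower of $\wp(\omega)$ by a non-principal ultrafilter on $\omega$. It is atomic, has cardinality $2^{\aleph_0}$, and is $\aleph_1$-saturated \cite[Theorem 6.1.1]{CK90}. So every decreasing $\omega$-sequence of non-zero elements has an atom below all its terms. By \L o\'s's theorem, a formula refuted in $M(\omega)$ is refuted in $M(\A)$. It therefore suffices to verify the conditions of Lemma~\ref{lem:transfer} for $\K$ and $\A$.

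Put $R=2^\omega$. The product space $R^\omega$ is homeomorphic to $2^\omega$, so we may take $\K$ to consist of the non-empty closed subsets of $R^\omega$. Fix a surjection $e:R\to M(\A)$. For each finite sequence $\sigma$ of elements of $R$, define $b_\sigma\in M(\A)$ by $b_\emptyset=1$ and
\[
b_{\sigma r}=
\begin{cases}
b_\sigma\wedge e(r)&\text{if this is non-zero},\\
b_\sigma&\text{otherwise}.
\end{cases}
\]
For each $x\in R^\omega$, choose an atom $g(x)$ below $b_{x\restriction n}$ for all $n<\omega$.

Let $[\sigma]$ be the set of elements of $R^\omega$ that extend $\sigma$. It is closed and non-empty. By a \emph{piece} we mean a set of the form $[\sigma]$ or $\{x\}$. Give each piece a \emph{value} in $M(\A)$, by $\val[\sigma]=b_\sigma$ and $\val\{x\}=g(x)$. We make three observations.
\begin{enumerate}
\item[(a)] \emph{If $P\subseteq Q$ are pieces, then $\val P\leq\val Q$.} This is immediate from the definitions.

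\item[(b)] \emph{If $P$ is a piece and $b\wedge\val P\neq0$, then some piece $P'\subseteq P$ has value $b\wedge\val P$.} If $P$ is a singleton, its value is an atom, and we take $P'=P$. If $P=[\sigma]$, we take $P'=[\sigma r]$, where $e(r)=b$.

\item[(c)] \emph{A piece contained in a finite union of pieces is contained in one of them.} This is clear for singletons. Suppose that $[\tau]$ is contained in none of the pieces $P_1,\ldots,P_m$. Then each $P_j$ that meets $[\tau]$ is contained in $[\tau r_j]$ for some $r_j\in R$. Choose $r\in R$ different from all these $r_j$. Then $[\tau r]$ is a non-empty subset of $[\tau]$ that meets no $P_j$.
\end{enumerate}

For $K\in\K$, define
\[
I(K)=\{\val P_1\vee\dots\vee\val P_m\mid m\geq1,\ P_1,\ldots,P_m\text{ are pieces contained in }K\}.
\]
Condition (i) holds because $K$ contains a singleton. Condition (ii) is clear, and (iv) holds because $R^\omega=[\emptyset]$ has value $1$.

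For (iii), let $0<b'\leq\val P_1\vee\dots\vee\val P_m$, where each $P_j\subseteq K$. Discard those $j$ for which $b'\wedge\val P_j=0$. At least one $j$ remains. For each remaining $j$, use (b) to choose a piece $P'_j\subseteq P_j$ of value $b'\wedge\val P_j$, and let $K'$ be the union of the $P'_j$. This is a non-empty closed subset of $K$. The values of the $P'_j$ have join $b'$, so $b'\in I(K')$. By (c) and (a), every piece contained in $K'$ has value at most $b'$. So $b'$ is the greatest element of $I(K')$, as required.
\end{proof}

\section{A formula for finiteness}\label{sec:formula}

Some formula separates $\ML$ from $\Sk$, by Theorem~\ref{thm:undec}. We need a particular one whose failure can be forced by a theory.

\begin{definition}\label{def:phi}
Take twelve variables $p_i,a_i,b_i,c_i$, for $i$ an integer modulo $3$. Put
\begin{align*}
O_i&=\neg\neg p_i\wedge\neg p_{i+1}\wedge\neg p_{i+2},\\
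B_i&=O_i\to b_i,& C_i&=O_i\to c_i,\\
N_i&=a_i\to C_i\vee C_{i+1},& P_i&=N_i\to C_i\vee C_{i+1}.
\end{align*}
Let $\alpha$ be the conjunction of the following five formulas:
\begin{gather}
N_i\to C_i\vee B_{i+1}\qquad(i=0,1,2),\label{eq:next}\\
P_0\wedge P_1\wedge P_2\to C_0\vee C_1\vee C_2,\label{eq:cyc1}\\
N_0\wedge N_1\wedge N_2\to C_0\vee C_1\vee C_2.\label{eq:cyc2}
\end{gather}
Finally, let $\delta=B_0\vee B_1\vee B_2$ and $\varphi=(\alpha\to C_0\vee\delta)$.
\end{definition}

Informally, there are objects of three sorts, and $C_i$ says that none of sort $i$ is present. The variables $a_i$ orient each pair of objects of different sorts. Formulas \eqref{eq:cyc1} and \eqref{eq:cyc2} forbid directed triangles, and \eqref{eq:next} provides each object with a later one.

\subsection{Validity in finite simplices}

\begin{proposition}\label{prop:valid}
$\varphi\in\ML$.
\end{proposition}

\begin{proof}
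Suppose not. Passing to a generated subframe, we obtain a finite set $X$ and a valuation on $M(X)$ under which $X$ forces $\alpha$ and refutes $C_0,B_0,B_1,B_2$. Then every point forces $\alpha$.

Let $X_i=\{x\in X\mid\{x\}\Vdash O_i\}$. These three sets are pairwise disjoint. A negated formula is forced at $S$ iff it is forced at all singletons contained in $S$. So $S\Vdash O_i$ iff $S\subseteq X_i$.

Call a minimal non-empty subset of $X_i$ refuting $c_i$ a \emph{block of sort $i$.} As $X$ is finite, $S\Vdash C_i$ iff $S$ contains no block of sort $i$. By minimality, a union of blocks of distinct sorts contains no further blocks. For blocks $x$ of sort $i$ and $y$ of sort $i+1$, write $x\prec y$ if $x\cup y\Vdash a_i$, and $y\prec x$ otherwise. Thus any two blocks of different sorts are related in exactly one direction. We have
\[
S\nVdash N_i\iff S\text{ contains blocks }x\prec y\text{ of sorts }i,i+1\text{ respectively}.\tag{$\dagger$}
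\]
Indeed, for such $x,y$, the set $x\cup y$ forces $a_i$ and refutes $C_i\vee C_{i+1}$. Conversely, a subset of $S$ with these two properties contains blocks $x,y$ of the two sorts, and their union forces $a_i$.

We claim that there is no directed triangle. Let $x,y,z$ be blocks of sorts $0,1,2$, and let $U=x\cup y\cup z$. Then $U$ refutes every $C_i$. If $x\prec y\prec z\prec x$, then by $(\dagger)$, any subset of $U$ refuting $C_i\vee C_{i+1}$ also refutes $N_i$. So $U$ forces every $P_i$, contrary to \eqref{eq:cyc1}. If $x\prec z\prec y\prec x$, then $U$ forces every $N_i$ by $(\dagger)$, contrary to \eqref{eq:cyc2}. This proves the claim. Hence $\prec$ is transitive on triples of blocks of three different sorts.

Next, let $x$ be any block, of sort $i$, say. Since $X\nVdash B_{i+1}$, some non-empty $Y\subseteq X_{i+1}$ refutes $b_{i+1}$. Then $x\cup Y$ refutes $C_i$ and $B_{i+1}$, so by \eqref{eq:next} it refutes $N_i$. Its only block of sort $i$ is $x$. By $(\dagger)$, $x\prec y$ for some block $y$ of sort $i+1$.

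Since $X\nVdash C_0$, there is a block of sort $0$. So there is an infinite sequence $x_0\prec x_1\prec\cdots$, where $x_n$ has sort $n$ modulo $3$. We show by induction on $n-m$ that $x_m\prec x_n$ whenever $m<n$ and $n-m\not\equiv0$. This is given if $n-m=1$. Otherwise, put $k=n-1$ if $n-m\equiv2$, and $k=n-2$ if $n-m\equiv1$. Then $m<k<n$, and the three indices have different residues. Inductively $x_m\prec x_k\prec x_n$, so $x_m\prec x_n$.

As $X$ is finite, $x_m=x_n$ for some $m<n$. These blocks have the same sort, so $n\geq m+3$ and $n-(m+1)\equiv2$. But then $x_m\prec x_{m+1}\prec x_n=x_m$, which is impossible.
\end{proof}

\subsection{Refutation in infinite frames}

\begin{lemma}\label{lem:refute}
Take a model on a frame $W$ with least element $w_0$, such that $w_0\nVdash\delta$. Suppose that a set $s(w)\subseteq\omega$ is given for each $w\in W$, and that:
\begin{enumerate}
\item[(S1)] if $w\sqsubseteq v$, then $s(v)\subseteq s(w)$;
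\item[(S2)] if $k,l\in s(w)$ are distinct, then $s(v)=\{k,l\}$ for some $v\sqsupseteq w$;
\item[(S3)] if $l\in s(w)$ and $l\equiv i$, then some $v\sqsupseteq w$ forces $O_i$ and has $l\in s(v)$;
\item[(S4)] if $w\nVdash B_i$, then $s(w)$ contains every $l\equiv i$.
\end{enumerate}
Then $\varphi$ is not valid in $W$.
\end{lemma}

\begin{proof}
By an \emph{$i$-pair at $w$} we mean a pair $(k,l)$ of elements of $s(w)$ with $k\equiv i$ and $l\equiv i+1$. It is \emph{rising} if $k<l$, and \emph{falling} otherwise. Keep the values of the $p_i$ and $b_i$, and give new values to the $c_i$ and $a_i$:
\begin{align*}
w\Vdash c_i&\iff s(w)\text{ has no element }l\equiv i,\\
w\Vdash a_i&\iff\text{there is no falling $i$-pair at }w.
\end{align*}
These are up-sets by (S1), and the change does not affect $O_i$, $B_i$ or $\delta$.

By (S3), $C_i$ and $c_i$ are forced at the same points. So $w$ refutes $C_i\vee C_{i+1}$ iff there is an $i$-pair at $w$. It follows that $w\Vdash N_i$ iff there is no rising $i$-pair at $w$. For if $(k,l)$ is rising, the successor given by (S2) forces $a_i$ and refutes $C_i\vee C_{i+1}$. Conversely, a successor with these two properties has an $i$-pair, which must be rising. In the same way, if $w\Vdash P_i$ then there is no falling $i$-pair at $w$: the successor given by (S2) for such a pair would force $N_i$ and refute $C_i\vee C_{i+1}$.

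We check that $\alpha$ holds everywhere. Suppose that $w$ refutes $C_i$ and $B_{i+1}$. Then $s(w)$ contains some $k\equiv i$, and by (S4) it contains $k+1$. So $w\nVdash N_i$, which establishes \eqref{eq:next}. Now suppose that $w$ refutes every $C_i$, and choose $k_i\in s(w)$ with $k_i\equiv i$ for each $i$. If $w$ forced every $P_i$, we would have $k_0<k_1<k_2<k_0$. If it forced every $N_i$, we would have $k_0>k_1>k_2>k_0$. This establishes \eqref{eq:cyc1} and \eqref{eq:cyc2}.

Finally, $w_0$ refutes $\delta$, so $0\in s(w_0)$ by (S4), and $w_0\nVdash C_0$. Hence $w_0\nVdash\varphi$.
\end{proof}

\begin{corollary}\label{cor:sep}
$\varphi\in\ML\setminus\Sk$.
\end{corollary}

\begin{proof}
Let $Z_i=\{l<\omega\mid l\equiv i\}$. On $M(\omega)$, make $p_i$ true at $S$ iff $S\subseteq Z_i$, and $b_i$ true at $S$ iff $Z_i\not\subseteq S$. Then $S\Vdash O_i$ iff $S\subseteq Z_i$, and $S\nVdash B_i$ iff $Z_i\subseteq S$. So Lemma~\ref{lem:refute} applies with $s(S)=S$, giving $\varphi\notin\Sk$. The rest is Proposition~\ref{prop:valid}.
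\end{proof}

\section{Applications}\label{sec:apps}

\subsection{The canonical frame}

\begin{theorem}\label{thm:main}
Let $L\subseteq\ML$ be a logic. Then every formula valid in $\F_L$ belongs to $\Sk$. If $\Sk\subseteq L\subseteq\ML$, then the formulas valid in $\F_L$ are exactly those of $\Sk$. Consequently, $\Sk$ is the greatest canonical logic contained in $\ML$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:limit} and Lemma~\ref{lem:gen}, $\K$ is isomorphic to a generated subframe of $\F_L$. So a formula valid in $\F_L$ is valid in $\K$, and it belongs to $\Sk$ by Theorem~\ref{thm:colour}. In particular, if $L$ is canonical then $L\subseteq\Sk$.

By Proposition~\ref{prop:sk}, $\Sk$ is itself canonical. If $\Sk\subseteq L$, then $\F_L$ is isomorphic to a generated subframe of $\F_{\Sk}$, and so validates $\Sk$.
\end{proof}

\begin{corollary}
Medvedev's logic is not canonical, and is not the logic of any first-order definable class of frames. The same holds for every logic $L$ with $\Sk\subsetneq L\subseteq\ML$.
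\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main}, Corollary~\ref{cor:sep} and Theorem~\ref{thm:fine}.
\end{proof}

\subsection{Canonical axioms}

\begin{theorem}\label{thm:axioms}
Suppose that $\ML=\IPC+\Sigma$. Then $\Sigma$ contains infinitely many non-canonical formulas. Indeed, no recursively enumerable subset of $\ML$ contains all the non-canonical formulas in $\Sigma$.
\end{theorem}

\begin{proof}
Assume that $\Sigma'$ is such a subset. If $\theta\in\Sigma$ is canonical, then $\IPC+\theta$ is a canonical logic contained in $\ML$, so $\theta\in\Sk$ by Theorem~\ref{thm:main}. Hence $\ML=\Sk+\Sigma'$. By Proposition~\ref{prop:sk}, this logic is recursively enumerable. Its complement can be enumerated by searching the finite simplices for refutations. So $\ML$ is decidable, contradicting Theorem~\ref{thm:undec}.
\end{proof}

\subsection{Strong completeness}

A model of a theory may realise only a small part of the canonical frame, so the failure of strong completeness needs a further argument. We will write down a theory whose models all satisfy the hypotheses of Lemma~\ref{lem:refute}. To do this with finitely many variables, we represent each natural number by a finite simplex that formulas can recognise.

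\begin{lemma}\label{lem:chain}
There are formulas $\rho_n$ $(n<\omega)$ in two variables $q_0,q_1$ such that $\rho_n\to\rho_{n+1}\in\IPC$ and $\rho_{n+1}\to\rho_n\notin\ML$ for all $n$.
\end{lemma}

\begin{proof}
The Rieger--Nishimura lattice \cite{Nis60} contains an infinite strictly increasing chain, so there are formulas $r_n(q_0)$ with $r_n\to r_{n+1}\in\IPC$ and $r_{n+1}\to r_n\notin\IPC$. Obtain $\rho_n$ from $r_n$ by replacing $q_0$ by $q_0\vee q_1$, and $\bot$ by $q_1$. In a Heyting algebra, the elements above a given element form a Heyting algebra under the same $\wedge,\vee,\to$. Hence $\rho_n\to\rho_{n+1}\in\IPC$. Substituting $\bot$ for $q_1$ in $\rho_{n+1}\to\rho_n$ gives a formula equivalent to $r_{n+1}\to r_n$. So $\rho_{n+1}\to\rho_n$ is not in $\IPC$. As it does not involve $\bot$, it is not in $\ML$, by Theorem~\ref{thm:pos}.
\end{proof}

\begin{definition}
Take two further variables $t,u$. For $l<\omega$, and for a two-element set $E\subseteq\omega$ with greatest element $n$, put
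\begin{align*}
\gamma_l&=(u\wedge\rho_{l+1}\to t\vee\rho_l),\\
\varepsilon_E&=(u\to t\vee\rho_{n+1})\wedge\bigwedge\{\gamma_l\mid l<n,\ l\notin E\}.
\end{align*}
Let $\Gamma$ consist of the following formulas, for all $i$, all $l<\omega$, and all two-element sets $E=\{j,k\}\subseteq\omega$:
\begin{align}
&\varepsilon_E\to\gamma_l&&\text{if }l\notin E,\label{g1}\\
&(\varepsilon_E\to\gamma_j\vee\gamma_k)\to\gamma_j\vee\gamma_k,\label{g2}\\
&(O_i\to\gamma_l)\to\gamma_l&&\text{if }l\equiv i,\label{g3}\\
&\gamma_l\to B_i&&\text{if }l\equiv i.\label{g4}
\end{align}
\end{definition}
Only the ten variables $p_0,p_1,p_2,b_0,b_1,b_2,q_0,q_1,t,u$ occur in $\Gamma$ and $\delta$.

\begin{lemma}\label{lem:cons}
$\Gamma\nvdash_{\ML}\delta$.
\end{lemma}

\begin{proof}
For each $l<\omega$, use Lemma~\ref{lem:chain} to choose a finite set $D_l$ and a valuation of $q_0,q_1$ on $M(D_l)$ under which the point $D_l$ forces $\rho_{l+1}$ and refutes $\rho_l$. Then $D_l\Vdash\rho_n$ iff $l<n$. We take the $D_l$ to be pairwise disjoint.

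Let $\Gamma_0\subseteq\Gamma$ be finite. Choose $N\geq3$ exceeding all the numbers $j,k,l$ used in forming its members. For the rest of the proof, $l$ ranges over numbers less than $N$. Put $X=\bigcup_lD_l$ and $X_i=\bigcup_{l\equiv i}D_l$, and define a valuation on $M(X)$ by
\[
\begin{array}{lcl}
S\Vdash p_i&\iff&S\subseteq X_i,\\
S\Vdash b_i&\iff&X_i\not\subseteq S,\\
S\Vdash t&\iff&D_l\not\subseteq S\text{ for every }l,\\
S\Vdash u&\iff&S\subseteq D_l\text{ for some }l.
\end{array}
\]
Give $q_0,q_1$ their chosen values on the subsets of each $D_l$, and make them false elsewhere.

The points that force $u$ and refute $t$ are exactly the $D_l$. It follows that $S\nVdash\gamma_l$ iff $D_l\subseteq S$. It also follows, for the sets $E$ used in $\Gamma_0$, that $S\Vdash\varepsilon_E$ iff every $l$ with $D_l\subseteq S$ belongs to $E$. Moreover, $S\Vdash O_i$ iff $S\subseteq X_i$, and $S\nVdash B_i$ iff $X_i\subseteq S$.

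The members of $\Gamma_0$ of the forms \eqref{g1} and \eqref{g4} are now plainly true everywhere. For \eqref{g2}, a point refuting $\gamma_j\vee\gamma_k$ has the successor $D_j\cup D_k$, which forces $\varepsilon_E$ and refutes $\gamma_j\vee\gamma_k$. For \eqref{g3}, a point refuting $\gamma_l$ has the successor $D_l$, which forces $O_i$ and refutes $\gamma_l$. So $X$ forces $\Gamma_0$. It refutes every $B_i$, and hence $\bigwedge\Gamma_0\to\delta\notin\ML$.
\end{proof}

\begin{theorem}\label{thm:strong}
Let $L$ be a logic with $\varphi\in L\subseteq\ML$. Then $\Gamma\nvdash_L\delta$, but no point of a model on a frame validating $L$ forces $\Gamma$ and refutes $\delta$. In particular, $\ML$ is not strongly complete, even for theories in ten variables.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{lem:cons}. Suppose that $w_0$ forces $\Gamma$ and refutes $\delta$, in a model on a frame validating $L$. Let $W$ be the subframe generated by $w_0$. It validates $L$, and $\Gamma$ is true throughout it. For $w\in W$, put
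\[
s(w)=\{l<\omega\mid w\nVdash\gamma_l\}.
\]
We verify the hypotheses of Lemma~\ref{lem:refute}. Condition (S1) is clear. For (S2), let $E=\{j,k\}$ be a two-element subset of $s(w)$. Then $w$ refutes $\gamma_j\vee\gamma_k$, so by \eqref{g2}, some $v\sqsupseteq w$ forces $\varepsilon_E$ and refutes both $\gamma_j$ and $\gamma_k$. By \eqref{g1}, $s(v)=E$. Similarly, (S3) follows from \eqref{g3}, and (S4) is immediate from \eqref{g4}.

So $\varphi$ is not valid in $W$. This contradicts $\varphi\in L$. The theorem applies to $L=\ML$ by Proposition~\ref{prop:valid}.
\end{proof}

\section{Conclusion}\label{sec:end}

Medvedev's logic is complete for its finite frames by definition, but we have seen that it is neither canonical nor strongly complete. Passing to the canonical frame removes exactly those theorems that depend on the finiteness of the simplices, and leaves Skvortsov's logic.

Several questions remain. We do not know whether $\Sk$ can be axiomatised by canonical formulas, or whether it is barely canonical in the sense of \cite{BH13}. Theorem~\ref{thm:main} shows that no logic $L$ with $\Sk\subsetneq L\subseteq\ML$ is canonical, but Theorem~\ref{thm:strong} excludes strong completeness only for those that contain $\varphi$. It would be interesting to know whether any of the others is strongly complete. One can also ask whether $\ML$ is strongly complete for topological semantics, and how far the ten variables can be reduced.

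\end{document}
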